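\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpazo,booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\xs}{x^\star}
\newcommand{\bt}{\bar\tau}
\newcommand{\oo}{\omega^\circ}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert_2}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\KL}{KL}

\title{The Optimal Error of 1-bit Compressed Sensing\\ Under Arbitrary Noise and Adversarial Sign Flips}
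\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of an $s$-sparse unit vector in $\R^n$ from the signs of $m$ Gaussian measurements. Independent noise with an arbitrary law $\nu$ is added before quantization, and an adversary then flips a $\tau$ fraction of the signs. Sharp rates were known for a few particular laws.

We determine the minimax error for every $\nu$ and $\tau$, once the linear estimator is accurate enough to serve as a warm start. It is given by one explicit formula, up to universal constants when $s\le n^{0.99}$ and $m$ is polynomial in $n$. The formula yields a continuum of rates between $s\log n/m$ and its square root, and it shows that the costs of random and adversarial noise do not add.

A reweighted form of Binary Iterative Hard Thresholding attains this error in nearly linear time, simultaneously for all sparse targets, with $\tau$ replaced by $\tau\sqrt{\log(e/\tau)}$. For $m\le s^3$ it needs no knowledge of $\nu$ or $\tau$. The exponent $3$ is sharp: for $m\gg(s\log n)^3$, no estimator is optimal for all noise laws at once.
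\end{abstract}

\section{Introduction}

One-bit compressed sensing \cite{BB08} asks for the direction of a sparse vector, given the signs of linear measurements. Let $\xs\in\R^n$ be an $s$-sparse unit vector, and let $A\in\R^{m\times n}$ have independent standard Gaussian rows $a_i$. We observe $y\in\{\pm1\}^m$ such that
\begin{equation}\label{eq:model}
d_H\big(y,y^0(\xs)\big)\le\tau m,\qquad\text{where}\quad y^0_i(x)\triangleq\sign\big(\ip{a_i}{x}-\xi_i\big).
\end{equation}
Here $d_H$ is the Hamming distance, and the $\xi_i$ are drawn independently, and independently of $A$, from an arbitrary law $\nu$ on $[-\infty,\infty]$. The distribution function $p(t)=\nu([-\infty,t])$ is the probability that a measurement of value $t$ is reported as $+1$. So the model contains every binary generalized linear model with a monotone link. Mass $\eta$ at each of $\pm\infty$ amounts to flipping each bit at random with probability $\eta$. In this introduction we write $\delta=s\log n/m$ and $\bt=\tau\sqrt{\log(e/\tau)}$.

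Without noise, the optimal error is $\widetilde\Theta(\delta)$ \cite{JLBB13}. Matsumoto and Mazumdar \cite{MM24a}, improving on \cite{FJPY22}, showed that normalized Binary Iterative Hard Thresholding (BIHT) attains it. They also showed that adversarial flips add $O(\bt)$ \cite{MM24b}. Mazumdar and Mukherjee \cite{MM26}, whose paper is our starting point, proved that the original unnormalized BIHT reaches the same accuracy at an early iterate, and that under corruptions it need not stay there. These theorems treat every wrong bit as adversarial. If a tenth of the bits are flipped at random, as in the experiments of \cite{MM26}, the error bounds do not tend to zero with $m$.

For random noise, thresholding $A^\top y$ gives error $O(\sqrt\delta/\gamma)$, where $\gamma$ measures the correlation between a measurement and its bit \cite{PV13,PVY17}. This works for every link, but never beats $\sqrt\delta$. Faster rates are known in special cases. For logistic noise, Hsu and Mazumdar \cite{HM24} found the sample complexity at every temperature. Matsumoto and Mazumdar \cite{MM25} matched it, up to logarithms, with normalized BIHT. Their theorem covers a wider class of links, and it improves on $\sqrt\delta$ only when the noise changes few bits. For flips of bounded probability, algorithms that sample near the current hyperplane reach $\widetilde O_\eta(\delta)$ for a fixed target \cite{ZSA20}; see also \cite{ABHZ16,ZL21,DDKWZ23}. These algorithms are designed around the behavior of the link at a single threshold.

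Two questions are left open by this work. What is the best possible error for a given pair $(\nu,\tau)$? Can one efficient algorithm attain it without being told the noise? We answer both. Algorithm~\ref{alg} keeps the form of BIHT: it adds a multiple of the current iterate to a weighted sum of the vectors $y_ia_i$, and thresholds. BIHT gives weight to the measurements whose signs disagree with the iterate. We learn the weights from the data, at a resolution that is halved in every step.

\begin{algorithm}[ht]
\caption{Reweighted BIHT ($G$, $R$ and $\rd$ are defined in Section~\ref{sec:notation})}\label{alg}
\KwIn{$A$, $y$, sparsity $s$, failure probability $\rho$ \quad ($c_0$ and $K$ are universal constants)}
$v\leftarrow\cT_s\big(A^\top y/(2m)\big)$ and $w\leftarrow\rd(v)$\;
$\theta\leftarrow$ the largest power of two that is at most $c_0\big/\big(2\sqrt{\log(2+1/\norm v)}\big)$\;
\While{$\theta\ge1/m$}{
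 Choose weights $\omega$ and $\lambda\in\cD$ maximizing $\theta\ip{G(\omega)}{w}-K\,R(\omega,\lambda)$\;
 $v\leftarrow\cT_s(G(\omega))$\;
 \lIf{$v\ne0$ and $\norm{\rd(v)-w}\le2\theta$}{$w\leftarrow\rd(v)$}
 $\theta\leftarrow\theta/2$\;
}
\KwRet{$\widehat x=w$}
\end{algorithm}

\subsection{Our Results}

Cut the real line into cells of width $\theta$. With $\varphi$ the standard Gaussian density, put
\[
p_j=p(j\theta),\qquad D_j=p_{j+1}-p_j,\qquad \pi_j=\theta\varphi(j\theta)\qquad(j\in\Z),
\]
and define
\begin{equation}\label{eq:Phi}
\Phi(\theta)\triangleq\sum_{j\in\Z}\pi_j\left(\frac{D_j^2}{\delta\,p_{j+1}+\tau D_j}+\frac{D_j^2}{\delta\,(1-p_j)+\tau D_j}\right),
\end{equation}
where terms with $D_j=0$ vanish. Our rate is
\[
\eps_\nu(\delta,\tau)\triangleq\min\big\{\theta\in\{1,\tfrac12,\tfrac14,\dots\}:\ \Phi(\theta)\ge1\big\},
\]
with value $1$ if the set is empty. The informal statements below assume $2\le s\le n^{0.99}$ and $m\le n^{10}$. The first two also assume the warm-start condition
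\begin{equation}\label{eq:warm}
\sqrt\delta+\bt\le\frac{c\,\gamma}{\sqrt{\log(2+1/\gamma)}},\qquad\gamma\triangleq\int_\R\varphi\,d\nu .
\end{equation}
When $\gamma$ is of constant order, this only asks that $m\gtrsim s\log n$ and that $\tau$ be below a constant.

\paragraph{One formula gives the optimal error.} No smoothness, symmetry or moment assumption is placed on $\nu$.

\begin{theorem}[Informal version of Theorems~\ref{thm:lower} and \ref{thm:exact}]
For every $\nu$ and $\tau$, the minimax error in model \eqref{eq:model} is $\Theta(\eps_\nu(\delta,\tau))$, with universal constants.
\end{theorem}

The upper bound holds for all targets simultaneously, while the lower bound already holds for a fixed target. Table~\ref{tab} lists examples. In its last two rows, the error can exceed the sum of the error without an adversary and the adversarial floor $\tau$ by a polynomial factor. The reason is that an adversary can spend its whole budget on the few measurements responsible for the fast rate.

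\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Noise & Order of $\eps_\nu(\delta,\tau)$\\
\midrule
None & $\delta+\tau$\\
Random flips with probability $(1-\beta)/2$ & $\delta/\beta^2+\tau/\beta$\\
Gaussian or logistic of scale $\sigma\le1$, then such flips & $\delta/\beta^2+\sqrt{\sigma\delta}/\beta+\tau/\beta$\\
Zero with probability $h\le1/2$, otherwise $\mathcal N(0,1)$ & $\min\{\delta/h^2+\tau/h,\ \sqrt\delta+\tau\}$\\
Density $\propto|t|^{\alpha-1}e^{-t^2}$, fixed $\alpha\in(0,1/2)$ & $\delta^{1/(1+2\alpha)}+\delta^\alpha\tau^{1-2\alpha}+\tau$\\
\bottomrule
\end{tabular}
\caption{Minimax rates, computed in Appendix~\ref{app:rates}.}\label{tab}
\end{table}

\paragraph{One algorithm attains it without knowing the noise.} The running time is nearly linear in the size of $A$.

\begin{theorem}[Informal version of Theorem~\ref{thm:upper}]
Let $m\le s^3$. For every $\nu$ and $\tau$, with high probability, Algorithm~\ref{alg} has error $O(\eps_\nu(\delta,\bt))$ simultaneously for every sparse unit target and every admissible corruption pattern.
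\end{theorem}

This is optimal up to a constant when $\tau=0$. In general it is within a factor $O(\sqrt{\log(e/\tau)})$ of optimal, the same factor as in \cite{MM24b,MM26}. The guarantee is for the last iterate, so no stopping time has to be chosen. The restriction $m\le s^3$ can be dropped if $\nu$ and $\tau$ are supplied to the algorithm. It can also be dropped for unknown log-concave noise followed by random flips, with $s+\log m$ in place of $s$.

\paragraph{Beyond $m\approx s^3$, knowing the noise matters.} The restriction is not a defect of the algorithm.

\begin{theorem}[Informal version of Theorem~\ref{thm:adapt}]
For every estimator there is a law $\nu$, with $\gamma\ge1/10$, under which its error exceeds $\eps_\nu(\delta,0)$ by a factor $\Omega\big((m/(s\log n)^3)^{1/10}\big)$.
\end{theorem}

\paragraph{Related ideas.} Describing a rate by a modulus of Hellinger type is classical \cite{DL91}, as are the rates at cusps in fixed dimension \cite{IH81} and the clipping of scores against an adversary \cite{Hub65}. In fixed dimension, root-$m$ estimation with an unknown smooth link is well understood \cite{KS93,BGH19}. Our update is a localized average derivative estimator \cite{Sto86,HJS01}, and its weights are fitted by a form of score matching \cite{Hyv05,FKXS24}. For location estimation on the line, scores at a finite resolution were used in \cite{GLPV22}, and the limits of adaptation to the Hellinger modulus were studied in \cite{CV25}. A warm start followed by geometrically shrinking steps appears in \cite{DDKWZ23}. From \cite{MM26} we take the idea of comparing the dense iterate with a multiple of the target.

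\section{Preliminaries}

\subsection{Notation}\label{sec:notation}

We set $\sign(0)=1$. The map $\cT_s$ keeps $s$ entries of largest magnitude, and $P_w$ is the projection onto $w^\perp$. The letters $c,C$ and the symbols $\lesssim,\gtrsim,\asymp$ refer to universal constants. A \emph{scale} is a number $\theta\in\{1,\frac12,\frac14,\dots\}$. We assume $\gamma>0$, since otherwise the bits do not depend on the target. For a failure probability $\rho\le1/2$, let
\[
L=\log(mn),\qquad k=sL+\log(1/\rho),\qquad\theta_0=\frac{c_0}{\sqrt{\log(2+1/\gamma)}},
\]
where $c_0\le1/8$ is fixed in Lemma~\ref{lem:Phi}. From now on $\delta>0$ is a free parameter. We call $(\delta,\tau)$ \emph{warm} if $\sqrt\delta+\tau\le c_1\gamma\theta_0$, where $c_1$ is a small universal constant, chosen last. We keep the notation $\bt=\tau\sqrt{\log(e/\tau)}$, with $\bt=0$ for $\tau=0$.

Let $H(D,b)=D^2/(\delta b+\tau D)$, with $H(0,0)=0$. For a label $\iota\in\{+,-\}$, define
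\[
H_{+,j}=H(D_j,p_{j+1}),\quad H_{-,j}=H(D_j,1-p_j),\quad r_{+,j}=\frac{D_j}{p_{j+1}},\quad r_{-,j}=\frac{D_j}{1-p_j},
\]
with $r_{\iota,j}=0$ if $D_j=0$. Then $D_j\le r_{\iota,j}\le1$ and $\Phi(\theta)=\sum_{\iota,j}\pi_jH_{\iota,j}$. Also $H_{\iota,j}=D_j\,\mu(r_{\iota,j})$ for the increasing function $\mu(r)=r/(\delta+\tau r)$. With $\zeta=\delta+\tau$, it follows that
\begin{equation}\label{eq:trivial}
\sum_{\iota,j}H_{\iota,j}\le\frac2\zeta,\qquad\Phi(\theta)\le\frac\theta\zeta .
\end{equation}
We will also use $\sum_j\pi_j\le1+\theta\varphi(0)\le2$.

\paragraph{Rounding.} Let $\cX$ consist of the normalizations of the nonzero $s$-sparse integer vectors with entries at most $(mn)^4$ in magnitude. For $s$-sparse $v\ne0$, obtain $\rd(v)\in\cX$ by rounding the entries of $(mn)^4v/\norm v$ toward zero and normalizing. Then
\[
\log|\cX|\lesssim sL,\qquad\big\lVert\rd(v)-v/\norm v\big\rVert_2\le2m^{-4}.
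\]

\paragraph{Weights.} Let $\cD$ be the set of powers of two in $[1/m,1]$. At scale $\theta$, a \emph{bin} is a pair $(\iota,j)$ with $|j|\le\theta^{-2}$. A \emph{weight vector} assigns a value $\omega_{\iota,j}\in\cD\cup\{0\}$ to each bin. Its number of \emph{jumps} $J(\omega)$ counts the adjacent bins with $\omega_{\iota,j}\ne\omega_{\iota,j+1}$. Let $\psi$ be the trapezoid that equals $1$ on $[-1,2]$, vanishes outside $[-2,3]$ and is linear in between. Put $\psi_j(z)=\psi(z/\theta-j)$, with derivative $0$ at the corners. For the current iterate $w$, with $z_i=\ip{a_i}{w}$, define
\begin{align*}
G(\omega)&=\frac1m\sum_{i}\sum_j\omega_{y_i,j}\,y_i\big(\psi_j(z_i)\,a_i-\psi_j'(z_i)\,w\big),\\
\widehat V(\omega)&=\frac1m\sum_i\sum_j\omega_{y_i,j}^2\,\one\{|z_i-j\theta|\le5\theta\},
\qquad R(\omega,\lambda)=\lambda\widehat V(\omega)+\frac{k+LJ(\omega)}{\lambda m}.
\end{align*}
For a unit vector $x$, we write $V(\omega)$ for the expectation of $\widehat V(\omega)$ when $y=y^0(x)$.

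\paragraph{Running time.} For fixed $\lambda$, the objective in Algorithm~\ref{alg} is a sum of one term per bin, minus a constant and a fixed price per jump. Only $O(m)$ bins are touched by the data, and the others can copy the weight of a neighbor. Dynamic programming along the sorted bins therefore finds the maximum in $O(m\log m)$ operations for each $\lambda$. In total the algorithm uses $O(mn\log m+m\log^3m)$ arithmetic operations.

\subsection{Deterministic Tools}

The first lemma is standard; compare \cite[Section 2.2]{MM26}.

\begin{lemma}[Thresholding and normalizing]\label{lem:ht}
Let $x$ be an $s$-sparse unit vector and $\alpha>0$. Suppose $|\ip{v-\alpha x}{u}|\le e<\alpha/2$ for all $2s$-sparse unit $u$. Then $\norm{\cT_s(v)-\alpha x}\le2e$ and $\norm{\rd(\cT_s(v))-x}\le4e/\alpha+2m^{-4}$.
\end{lemma}
\begin{proof}
Let $v'$ be the restriction of $v$ to the union of the supports of $x$ and $\cT_s(v)$. Then $\norm{v'-\alpha x}\le e$, and $\cT_s(v)$ is a nearest $s$-sparse vector to $v'$. This gives the first claim. Normalizing multiplies the distance by at most $2/\alpha$.
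\end{proof}

\begin{lemma}[Splitting and merging cells]\label{lem:H}
The function $H$ is nondecreasing in $D$ and nonincreasing in $b$. Moreover:
\begin{enumerate}
\item[(a)] $H(K_1D,b/K_2)\le K_1^2K_2H(D,b)$ for $K_1,K_2\ge1$.
\item[(b)] $H(\sum_it_iD_i,\sum_it_ib_i)\le\sum_it_iH(D_i,b_i)$ for $t_i\ge0$.
\item[(c)] For every integer $h\ge1$,
\[
\sum_{i=0}^{h-1}H_{+,j+i}\le H(p_{j+h}-p_j,\ p_{j+h})\le h\sum_{i=0}^{h-1}H_{+,j+i}.
\]
The same holds for the label $-$, with second argument $1-p_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Monotonicity and (a) are immediate. Part (b) holds because $H$ is convex and homogeneous of degree one. The middle term in (c) equals $\sum_iD_{j+i}\,\mu(1-p_j/p_{j+h})$, and $1-p_j/p_{j+h}\ge r_{+,j+i}$. This proves the left inequality. By (b) and (a), the middle term is at most $\sum_iH(D_{j+i},p_{j+h}/h)\le h\sum_iH_{+,j+i}$. The other label is symmetric.
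\end{proof}

\begin{lemma}[Behavior of $\Phi$]\label{lem:Phi}
If $c_0$ is small enough, the following hold at all scales $\theta\le\theta'\le\theta_0$.
\begin{enumerate}
\item[(a)] $\Phi(\theta)\gtrsim\theta^2\gamma^2/(\delta+\tau\theta\gamma)$ and $e^{-1/(200\theta^2)}/\zeta\lesssim\theta\,\Phi(\theta)$.
\item[(b)] The terms with $|j|\le\theta^{-2}$ contribute at least half of $\Phi(\theta)$.
\item[(c)] $\Phi(\theta')/\theta'\gtrsim\Phi(\theta)/\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For small $c_0$ we have $e^{-1/(200\theta^2)}\le\theta^3\gamma^2$ whenever $\theta\le\theta_0$. If $|j|\le\theta^{-2}$, then $\varphi(t)\asymp\varphi(j\theta)$ for $|t-j\theta|\le5\theta$. Hence $\sum_j\pi_jD_j\gtrsim\theta(\gamma-\varphi(1/\theta))\ge\theta\gamma/2$. By Lemma~\ref{lem:H},
\[
\Phi(\theta)\ge H\Big(\sum_j\pi_jD_j,\,2\Big)\gtrsim H(\theta\gamma,1)\ge\theta^2\gamma^2/\zeta,
\]
which proves (a). By \eqref{eq:trivial} and (a), the terms with $|j|>\theta^{-2}$ total at most $2\theta\varphi(1/\theta)/\zeta\lesssim\theta^2\Phi(\theta)$. The implied constants do not depend on $c_0$, so (b) follows.

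For (c), group the cells of width $\theta$ into cells of width $\theta'$. Inside a large cell with index $|j'|\le\theta'^{-2}$, the density $\varphi$ varies by a constant factor, and we apply the left inequality of Lemma~\ref{lem:H}(c). All other small cells have $\varphi(j\theta)\le\varphi(1/\theta')$. Thus
\[
\Phi(\theta)/\theta\lesssim\Phi(\theta')/\theta'+\varphi(1/\theta')/\zeta,
\]
and (a) at scale $\theta'$ absorbs the last term.
\end{proof}

By (a) and \eqref{eq:trivial}, every warm pair satisfies
\begin{equation}\label{eq:range}
\delta+\tau\le\eps_\nu(\delta,\tau)\lesssim(\sqrt\delta+\tau)/\gamma\le c_1\theta_0 .
\end{equation}
The rate is nondecreasing in both arguments. Multiplying both by $t\ge1$ divides $\Phi$ by $t$, so (c) and \eqref{eq:range} give
\begin{equation}\label{eq:scaling}
\eps_\nu(t\delta,t\tau)\lesssim t\,\eps_\nu(\delta,\tau)\qquad\text{whenever $(t\delta,t\tau)$ is warm.}
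\end{equation}

\subsection{Random Matrix Tools}

In this subsection $m\ge Ck$. For unit vectors $x,w$, we denote a generic measurement by $(a,\xi)$ and write $z=\ip aw$ and $y^0=\sign(\ip ax-\xi)$.

\begin{lemma}[Gaussian integration by parts]\label{lem:stein}
For bounded Lipschitz $f:\R\to\R$ and either label $\iota$,
\[
\E\big[\one\{y^0=\iota\}\,y^0\,(f(z)a-f'(z)w)\big]=\kappa_f\,x,\qquad\kappa_f=\int_\R\E[f(z)\mid\ip ax=t]\,\varphi(t)\,d\nu(t).
\]
\end{lemma}
\begin{proof}
Let $\varphi_n$ be the density of $a$. Then $(f(z)a-f'(z)w)\varphi_n(a)=-\nabla_a(f(z)\varphi_n(a))$. The integral of this field over $\R^n$ is zero. By the divergence theorem, its integral over $\{\ip ax\ge t\}$ is $\E[f(z)\mid\ip ax=t]\varphi(t)\,x$. Now average over $t=\xi$.
\end{proof}

For the labels $y^0(x)$ we therefore have $\E G(\omega)=\kappa(\omega)x$, where $\kappa(\omega)\triangleq\sum_{\iota,j}\omega_{\iota,j}\kappa_{\psi_j}\ge0$. The next lemma replaces the target by its rounding and bounds the effect of the flipped bits.

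\begin{lemma}[Effect of the flipped bits]\label{lem:flips}
With probability at least $1-\rho/4$, the following holds for all $\xs$ and $y$ as in \eqref{eq:model}. Let $x=\rd(\xs)$ and $I=\{i:y_i\ne y_i^0(x)\}$. Then $|I|\lesssim\tau m+k$, and
\[
\sum_{i\in I}\big(1+|\ip{a_i}u|\big)\lesssim\bt m+k\qquad\text{for all $3s$-sparse $u$ with }\norm u\le1.
\]
\end{lemma}
\begin{proof}
For a fixed set $S$ of size $l$, fixed signs and a fixed unit $u$, the sum $\sum_{i\in S}\pm\ip{a_i}u$ is $\mathcal N(0,l)$. Take a union bound over $l$, over the at most $(2em/l)^l$ signed sets, and over $1/2$-nets of the unit spheres of all supports of size at most $3s$. With probability at least $1-\rho/8$, for all $S$ and $u$,
\begin{equation}\label{eq:subset}
\sum_{i\in S}\big(1+|\ip{a_i}u|\big)\lesssim l+\sqrt{l\,(l\log(em/l)+k)}\lesssim l\sqrt{\log(em/l)}+k .
\end{equation}
The case $l=1$ gives $|\ip{a_i}{\xs-x}|\le m^{-2}$. So $y^0_i(\xs)\ne y_i^0(x)$ forces $|\ip{a_i}x-\xi_i|\le m^{-2}$. For fixed $x$, these events are independent and have probability at most $m^{-2}$ each, so $l$ of them occur with probability at most $m^{-l}$. By a union bound over $\cX$, with probability at least $1-\rho/8$ there are always $O(k/\log m)$ such indices. Apply \eqref{eq:subset} to them, and separately to the at most $\tau m$ adversarial flips.
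\end{proof}

\begin{lemma}[Concentration in terms of $V$]\label{lem:conc}
Fix unit vectors with $\norm{x-w}\le\theta\le1/8$, a weight vector $\omega$, and $u\perp w$ with $\norm u\le1$. Let $\Omega=\sum_j\omega_{y^0,j}\one\{|z-j\theta|\le3\theta\}$. Let $X$ be a function of $(a,\xi)$ with $|X|\le3\Omega(1+|\ip au|)$, and let $\bar X$ be its average over the $m$ measurements. For $0<\lambda\le1$ and $t>0$, with probability at least $1-2e^{-t}$,
\[
|\bar X-\E X|\lesssim\lambda V(\omega)+\frac t{\lambda m}.
\]
\end{lemma}
\begin{proof}
At most seven terms of $\Omega$ are nonzero. So for $|h|\le1/42$,
\[
X^2e^{|hX|}\lesssim\sum_{\iota,j}\omega_{\iota,j}^2\,\one_{E_{\iota,j}}\cosh\ip au,\qquad E_{\iota,j}=\{y^0=\iota,\ |z-j\theta|\le3\theta\}.
\]
Define $E'_{\iota,j}$ in the same way with $5\theta$ in place of $3\theta$. Condition on $\xi$, so that both events are sets of values of $a$. Shifting the Gaussian gives
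\[
\E\big[\one_{E_{\iota,j}}e^{\pm\ip au}\big]\le e^{1/2}\,\PP(a\pm u\in E_{\iota,j}).
\]
We have $|\ip ux|=|\ip u{x-w}|\le\theta\le2\theta\ip xw$. Therefore $a\pm u\in E_{\iota,j}$ implies $a+2\iota\theta w\in E'_{\iota,j}$. On $E'_{\iota,j}$, the density of $a+2\iota\theta w$ is at most $e^{2\theta|z|}\le e^3$ times that of $a$. It follows that
\[
\E\big[X^2e^{|hX|}\big]\lesssim\sum_{\iota,j}\omega_{\iota,j}^2\,\PP(E'_{\iota,j})=V(\omega).
\]
Since $e^v\le1+v+v^2e^{|v|}$, we get $\E e^{h(X-\E X)}\le e^{Ch^2V(\omega)}$. Apply Chernoff's bound with $h=\pm\lambda/42$.
\end{proof}

The following statement takes the place of the restricted approximate invertibility condition of \cite{FJPY22,MM24a}. Apart from $\bt$, its error bound can be computed from the data.

\begin{proposition}[Weighted approximate invertibility]\label{prop:raic}
There is a universal constant $C_1$ such that, with probability at least $1-\rho/2$, the conclusion of Lemma~\ref{lem:flips} and the following both hold. Let $\xs,y$ be as in \eqref{eq:model} and $x=\rd(\xs)$. Let $w\in\cX$ and $\theta\in\cD$ satisfy $\norm{w-x}\le\theta\le1/8$. Then, for every weight vector $\omega$, every $\lambda\in\cD$ and every $2s$-sparse unit $u$, the vector $e=G(\omega)-\kappa(\omega)x$ satisfies
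\begin{equation}\label{eq:raic}
\theta|\ip ew|+|\ip e{P_wu}|\le C_1\big(R(\omega,\lambda)+\bt\big).
\end{equation}
Moreover, $\widehat V(\omega)\lesssim V(\omega)+(k+LJ(\omega))/m+\tau$.
\end{proposition}
\begin{proof}
First fix $x,w\in\cX$ and $\theta,\omega,\lambda,u$, and use the labels $y^0(x)$. Put $t=C(k+LJ(\omega))$. On the support of $\psi_j$ we have $\theta|z|\le2$ and $\theta|\psi_j'|\le1$. So Lemma~\ref{lem:conc} applies to the summands of $\theta\ip{G(\omega)}w$ and of $\ip{G(\omega)}{P_wu}$, and bounds the left side of \eqref{eq:raic} by $O(\lambda V+t/(\lambda m))$. The summands of $\widehat V$ lie in $[0,11]$, so Bernstein's inequality gives $V\lesssim\widehat V+t/m$ and $\widehat V\lesssim V+t/m$. These estimates fail with probability $O(e^{-t})$.

Let $u$ range over $1/2$-nets of the unit spheres of all supports. There are $e^{O(sL)}$ choices of $(x,w,\theta,\lambda,u)$, and at most $m^{O(N+1)}$ weight vectors with $N$ jumps. For large $C$ the failure probabilities sum to at most $\rho/4$. By linearity, the bound extends from the nets to all $u$ at the cost of a factor two.

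Finally, replace $y^0(x)$ by $y$. By Lemma~\ref{lem:flips}, this changes $\widehat V$ by $O(\tau+k/m)$. Since $P_wu$ is $3s$-sparse, it changes the left side of \eqref{eq:raic} by $O(\bt+k/m)$.
\end{proof}

\section{Overview of Techniques}

\paragraph{Every choice of weights points at the target.} Under random flips, the BIHT correction has a constant fraction of nonzero terms even at $w=\xs$. Most of them come from measurements far from the threshold, and contribute only variance. Lemma~\ref{lem:stein} lets us discard them without creating bias: for all weights and all noise laws, the mean of $G(\omega)$ is a nonnegative multiple of the target. If $w$ is within $\theta$ of the target, one step halves this bound as soon as the signal $\theta\kappa(\omega)$ dominates the right side of \eqref{eq:raic}.

\paragraph{The data certify good weights.} The observable quantity $\theta\ip{G(\omega)}w$ estimates the signal, with the same error as in \eqref{eq:raic}. The algorithm maximizes this estimate minus a multiple of $R$. Since all weights lie in $[0,1]$, the adversarial term $\bt$ is the same for every candidate, and the maximization does not need it. It remains to exhibit one good weight vector. We use the clipped score $\zeta\mu(r_{\iota,j})$. Its signal has order at least $\zeta\Phi(\theta)$ and its error has order at most $\zeta\sqrt{\Phi(\theta)}$.

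\paragraph{Monotonicity keeps the iteration from stalling.} Merging cells can only increase the sum of the $H_{\iota,j}$, so $\Phi$ grows at least linearly. Every scale sufficiently far above $\eps_\nu$ is therefore good. At smaller scales the steps may be useless, but their lengths form a geometric series. Monotonicity also limits the cost of learning the weights. Across a useful cell, $\sqrt p$ or $\sqrt{1-p}$ changes by $\Omega(\sqrt\delta)$, so there are $O(\delta^{-1/2})$ such cells. This is $O(s)$ when $m\le s^3$.

\paragraph{The adversary hides what the noise does not.} For the lower bound, we compare many targets within about $\theta$ of $e_1$ to a single reference law. A measurement whose success probability differs from the reference $q$ by $D$ can be left alone, at an information cost of $D^2/(q(1-q))$. It can also be repaired, at a cost of $D$ expected flips. Measure these costs against the budgets $\delta$ and $\tau$. The smaller one is of order $H(D,q(1-q))$, and its average is $O(\Phi(\theta))$.

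\section{Main Results}

\subsection{Recovery Under Every Noise Law}

We begin with the weights against which the algorithm competes. Fix $(\delta,\tau)$ with $\delta\ge2/m$, and a scale $\theta$. A bin with $H_{\iota,j}\ge1$ has $r_{\iota,j}^2\ge D_jr_{\iota,j}\ge\delta$. Let $B$ be any set of bins with
\begin{equation}\label{eq:B}
\{H_{\iota,j}\ge1\}\subseteq B\subseteq\{r_{\iota,j}\ge\sqrt\delta\}.
\end{equation}
On $B$, let $\oo_{\iota,j}$ be the largest power of two that is at most $\zeta\mu(r_{\iota,j})$. Elsewhere set $\oo_{\iota,j}=0$. Since $r\le\zeta\mu(r)\le1$ for $r\in[0,1]$, this is a valid weight vector.

\begin{lemma}[Reference weights]\label{lem:oracle}
Let $x,w$ be unit vectors with $\norm{x-w}\le\theta\le\theta_0$, and suppose $\Phi=\Phi(\theta)\ge16$. Then
\[
\theta\kappa(\oo)\gtrsim\sum_{\iota,j}\pi_j\oo_{\iota,j}D_j\ge\frac{\zeta\Phi}8,\qquad V(\oo)\lesssim\frac{\zeta^2\Phi}\delta .
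\]
\end{lemma}
\begin{proof}
We have $1-\ip xw\le\theta^2/2$ and $\beta\triangleq\norm{P_wx}\le\theta$. Let $|j|\le\theta^{-2}$ and $t\in(j\theta,(j+1)\theta]$. Given $\ip ax=t$, we can write $z=t\ip xw+\beta g$ with $g$ standard Gaussian. If $|g|\le1/4$, then $|z-t|\le\theta$ and $\psi_j(z)=1$. Hence $\theta\kappa_{\psi_j}\gtrsim\pi_jD_j$. By Lemma~\ref{lem:Phi}(b), and since $H_{\iota,j}<1$ for bins outside $B$,
\[
\sum_{\iota,j}\pi_j\oo_{\iota,j}D_j\ge\frac\zeta2\sum_{(\iota,j)\in B}\pi_jH_{\iota,j}\ge\frac\zeta2\Big(\frac\Phi2-4\Big)\ge\frac{\zeta\Phi}8 .
\]

For the variance, write $\ip ax=z\ip xw+\beta g$ with $g$ independent of $z$. If $|z-j\theta|\le5\theta$, then $|\ip ax-j\theta|\le(6+|g|)\theta$. Therefore
\[
\PP\big(y^0=+,\ |z-j\theta|\le5\theta\big)\lesssim\pi_j\sum_{h\ge7}e^{-(h-7)^2/2}\,p_{j+h}.
\]
For $(+,j)\in B$, put $r'=1-p_j/p_{j+h}\ge r_{+,j}$. Using $\delta\mu(r')\le r'$ and Lemma~\ref{lem:H}(c),
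\[
\delta\,\mu(r_{+,j})^2p_{j+h}\le\mu(r')\,r'p_{j+h}=H(p_{j+h}-p_j,p_{j+h})\le h\sum_{i=0}^{h-1}H_{+,j+i}.
\]
Since $|j|\le\theta^{-2}$ and $\theta\le1/8$, we have $\pi_j\le e^{h+h^2/128}\pi_{j+i}$ for $|i|\le h$. The label $+$ thus contributes to $V(\oo)$ at most a constant times
\[
\frac{\zeta^2}\delta\sum_{h\ge7}h^2e^{-(h-7)^2/2+h+h^2/128}\,\Phi\lesssim\frac{\zeta^2\Phi}\delta .
\]
The label $-$ is treated in the same way, using the cell $j$ and the cells to its left.
\end{proof}

\begin{lemma}[Few jumps suffice]\label{lem:jumps}
For every $\nu$, the set $B$ can be chosen so that $J(\oo)\le8/\sqrt\delta$. If the restriction $\nu|_\R$ has a log-concave density and $m\ge8$, it can be chosen so that $J(\oo)\le10\log m$. If $\nu|_\R$ is a single atom, then $J(\oo)\le4$.
\end{lemma}
\begin{proof}
Take the smallest $B$ in \eqref{eq:B}. If $H_{+,j}\ge1$, then $\sqrt{p_{j+1}}-\sqrt{p_j}\ge D_j/(2\sqrt{p_{j+1}})\ge\sqrt\delta/2$. This happens for at most $2/\sqrt\delta$ indices, and likewise for the label $-$. Each bin of $B$ creates at most two jumps. For a single atom, $|B|\le2$.

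In the log-concave case, take the largest $B$. Then $\oo_{\iota,j}$ is a nondecreasing function of $r_{\iota,j}$ with at most $\log_2m+2$ values. On the interval where $p'>0$, the density $p'$ is a concave function of $p$, because its derivative with respect to $p$ is $(\log p')'$. So the superlevel sets of $p'/p$ are intervals, where we set $p'/p=0$ if $p=0$. Now
\[
r_{+,j}=1-\exp\Big(-\int_{j\theta}^{(j+1)\theta}p'/p\Big),
\]
so $j\mapsto r_{+,j}$ is monotone on each side of one index. The same holds for $r_{-,j}$. This leaves at most $4\log_2m+8\le10\log m$ jumps.
\end{proof}

We run Algorithm~\ref{alg} with $K=101C_1$. If $\nu$ and $\tau$ are known, we may also run its \emph{informed version}. At each scale, this version redefines $J(\oo)=0$ for one reference vector $\oo$, computed for the pair $(k/m,\bt)$. Proposition~\ref{prop:raic} remains valid, since its union bound gains only one deterministic vector per scale.

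\begin{theorem}[Uniform recovery under arbitrary noise]\label{thm:upper}
Let $\delta=(k+NL)/m$, where one of the following holds:
\begin{enumerate}
\item[(a)] $\nu$ is arbitrary and $N=4m^{1/3}$;
\item[(b)] $\nu|_\R$ has a log-concave density and $N=10\log m$, or $\nu|_\R$ is a single atom and $N=4$;
\item[(c)] $\nu$ is arbitrary, the informed version is used, and $N=0$.
\end{enumerate}
Suppose $(\delta,\bt)$ is warm. With probability at least $1-\rho$ over $A$ and $\xi$, the following holds for every $s$-sparse unit vector $\xs$ and every $y$ with $d_H(y,y^0(\xs))\le\tau m$: the output of Algorithm~\ref{alg} satisfies
\[
\norm{\widehat x-\xs}\le C\,\eps_\nu(\delta,\bt).
\]
\end{theorem}

\begin{proof}
Throughout, $\Phi$, $\zeta$ and $\oo$ refer to the pair $(\delta,\bt)$. By Lemma~\ref{lem:jumps} we may assume $J(\oo)\le N$. In case (a) this uses $8/\sqrt\delta\le8\sqrt{m/N}=N$. Warmness implies $m\ge Ck$. We condition on the event of Proposition~\ref{prop:raic} and write $x=\rd(\xs)$.

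\emph{Initialization.} For fixed $x\in\cX$ and unit $u$, the variable $y^0\ip au/2$ is sub-Gaussian. Its mean is $\gamma\ip xu$, by Lemma~\ref{lem:stein} with $f=1$. Take a union bound over $\cX$ and nets of $2s$-sparse unit vectors, and then apply Lemmas~\ref{lem:flips} and~\ref{lem:ht}. Outside a further event of probability $\rho/4$, the first vector $v$ satisfies
\[
\norm{v-\gamma x}\lesssim\sqrt\delta+\bt\le c_1\gamma\theta_0 .
\]
For small $c_1$ we get $\gamma/2\le\norm v\le2\gamma$. The first iterate $w_1$ and the first scale $\theta_1$ then satisfy
\begin{equation}\label{eq:init}
\norm{w_1-x}\le\theta_0/10,\qquad\theta_0/5\le\theta_1\le\theta_0 .
\end{equation}
The rest of the proof is deterministic.

\emph{One step.} We claim that there is a universal constant $C_2\ge16$ with the following property. If an iteration starts with $\norm{w-x}\le\theta\le\theta_0$ and $\Phi=\Phi(\theta)\ge C_2$, then it ends with $\norm{w-x}\le\theta/2$.

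Let $\lambda^\circ$ be the largest power of two that is at most $\delta/(\zeta\sqrt\Phi)$. By \eqref{eq:trivial}, $\zeta\sqrt\Phi\le1$. So $1\ge\lambda^\circ\ge\delta/2\ge1/m$, that is, $\lambda^\circ\in\cD$. Proposition~\ref{prop:raic} and Lemma~\ref{lem:oracle} give $\widehat V(\oo)\lesssim\zeta^2\Phi/\delta$. Consequently
\[
R(\oo,\lambda^\circ)\lesssim\lambda^\circ\,\frac{\zeta^2\Phi}\delta+\frac\delta{\lambda^\circ}\lesssim\zeta\sqrt\Phi .
\]
By \eqref{eq:raic} and $\ip xw\ge1/2$, the objective at $(\oo,\lambda^\circ)$ is at least
\[
\tfrac12\theta\kappa(\oo)-(K+C_1)R(\oo,\lambda^\circ)-C_1\bt\ \ge\ \zeta\big(c\Phi-C\sqrt\Phi\big)\ \ge\ K\bt,
\]
provided $C_2$ is large.

Let $(\omega,\lambda)$ be the maximizer, and abbreviate $G=G(\omega)$, $\kappa=\kappa(\omega)$ and $R=R(\omega,\lambda)$. Its objective is also at least $K\bt$. Using \eqref{eq:raic} again,
\[
K(R+\bt)\le\theta\ip Gw\le\theta\kappa+C_1(R+\bt).
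\]
Hence $0<C_1(R+\bt)\le\theta\kappa/100$. Put $e=G-\kappa x$ and $\alpha=\ip ew/\kappa$, so that $|\alpha|\le1/100$. Then
\[
\frac G\kappa-(1+\alpha)x=\alpha(w-x)+\frac{P_we}\kappa .
\]
By \eqref{eq:raic}, the right side has inner product at most $\theta/50$ with every $2s$-sparse unit vector. Lemma~\ref{lem:ht} shows that $v=\cT_s(G)$ is nonzero and that $\norm{\rd(v)-x}\le\theta/10+2m^{-4}\le\theta/2$. This point lies within $3\theta/2$ of $w$, so it is accepted. The claim follows.

\emph{All scales.} By Lemma~\ref{lem:Phi}(c), there is a universal power of two $C_3$ such that $\Phi(\theta)\ge C_2$ at every scale between $\theta_*=C_3\eps_\nu(\delta,\bt)$ and $\theta_0$. By \eqref{eq:range}, $1/m\le\theta_*\le\theta_1$ if $c_1$ is small. Starting from \eqref{eq:init} and applying the claim repeatedly, we have $\norm{w-x}\le\theta_*/2$ after the iteration at scale $\theta_*$. The later iterations move $w$ by at most $\sum_{l\ge1}2\cdot2^{-l}\theta_*=2\theta_*$ in total. Since $\norm{x-\xs}\le2m^{-4}$, the final error is at most $3\theta_*$.
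\end{proof}

\subsection{The Rate Is Optimal}

For the lower bounds, let $n\ge3$, $2\le s\le n$ and $k_-=s\log(en/s)$. We use the Gilbert--Varshamov bound and Fano's inequality in the following standard form; see \cite{RWY11} for sparse packings and \cite[Chapter 2]{Tsy09} for Fano's method.

\begin{fact}\label{fact:fano}
There is a set $\cV$ of $(s-1)$-sparse unit vectors orthogonal to $e_1$, at pairwise distances at least $1/2$, with $|\cV|\ge4$ and $\log|\cV|\gtrsim k_-$. For $0<\theta\le1$, let $x_v=\sqrt{1-\theta^2}\,e_1+\theta v$. Suppose that $v$ is uniform on $\cV$, that the data have law $\mathsf P_v$, and that some law $\mathsf Q$ satisfies $\KL(\mathsf P_v\|\mathsf Q)\le\frac18\log|\cV|$ for all $v$. Then every estimator is at distance at least $\theta/4$ from $x_v$ with probability at least $3/8$.
\end{fact}

\begin{theorem}[Lower bound for every noise law]\label{thm:lower}
Fix $\nu$ and $\tau$, and let $\widehat x(A,y)$ be any estimator, possibly depending on both. There are an $s$-sparse unit vector $\xs$ and an adversary flipping at most $\tau m$ bits such that, with probability at least $1/4$,
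\[
\norm{\widehat x-\xs}\ge c\min\{\eps_\nu(k_-/m,\tau),\ \theta_0\}.
\]
\end{theorem}

\begin{proof}
Let $\delta=k_-/m$, and fix a scale $\theta\le\theta_0$ and $v\in\cV$. For a generic row $a$, put $z=\ip a{e_1}$, $g=\ip av$ and $P=p(\ip a{x_v})$. Let $i$ be the index with $z\in(i\theta,(i+1)\theta]$. The reference probability is
\[
q=\frac13\sum_{l\in\Z}2^{-|l|}p_{i+l}.
\]
It does not depend on $v$, and $0<q<1$ because $\gamma>0$. Set $Y=H(|P-q|,\,q(1-q))$. We first show that
\begin{equation}\label{eq:EY}
\E Y\lesssim\Phi(\theta).
\end{equation}

The index of the cell containing $\ip a{x_v}$ differs from $i$ by at most $d=1+\theta|z|+|g|$. Let $\widetilde D=\sum_j2^{-|j-i|}D_j$. Telescoping gives $|P-p_i|\le2^d\widetilde D$ and $|q-p_i|\le\widetilde D$. Furthermore,
\[
q\ge\frac16\sum_j2^{-|j-i|}p_{j+1},\qquad1-q=\frac13\sum_j2^{-|j-i|}(1-p_j).
\]
Since $q(1-q)\ge\min\{q,1-q\}/2$, parts (a) and (b) of Lemma~\ref{lem:H} yield
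\[
Y\lesssim4^{\theta|z|+|g|}S_i,\qquad S_i=\sum_{\iota,j}2^{-|j-i|}H_{\iota,j}\le\frac2\zeta .
\]
The variable $g$ is independent of $z$, and $\E4^{|g|}$ is a constant. We split the remaining expectation in three parts.

If $|i|>\theta^{-2}/4$, then $|z|\ge1/(4\theta)$. By Cauchy--Schwarz these indices contribute $O(e^{-1/(64\theta^2)}/\zeta)$. The other indices contribute $O(\sum_{|i|\le\theta^{-2}/4}\pi_iS_i)$. Within this sum, the terms with $|j|>\theta^{-2}/2$ total $O(2^{-1/(4\theta^2)}/\zeta)$. For the terms with $|j|\le\theta^{-2}/2$ we have $\pi_i\le e^{|j-i|/2}\pi_j$, and since $e^{1/2}<2$ they total $O(\Phi(\theta))$. Lemma~\ref{lem:Phi}(a) absorbs the first two parts, which proves \eqref{eq:EY}.

We now describe the adversary. If $\tau|P-q|\le\delta q(1-q)$, it leaves the bit alone. In that case
\[
\KL\big(\mathrm{Bern}(P)\,\|\,\mathrm{Bern}(q)\big)\le\frac{(P-q)^2}{q(1-q)}\le2\delta Y.
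\]
Otherwise it uses a maximal coupling to turn the bit into one with success probability $q$. This flips the bit with probability $|P-q|\le2\tau Y$. Let $\mathsf P_v$ be the resulting law of $(A,y)$, and let $\mathsf Q$ be the law under which every bit has its reference probability. By \eqref{eq:EY},
\[
\KL(\mathsf P_v\|\mathsf Q)\lesssim k_-\Phi(\theta),\qquad\E[\text{number of flips}]\lesssim\tau m\,\Phi(\theta).
\]

Let $\theta'$ be the largest scale that is at most $\frac12\min\{\eps_\nu(\delta,\tau),\theta_0\}$. Then $\Phi(\theta')<1$. Take $\theta=\theta'/C'$ for a large universal power of two $C'$, so that $\Phi(\theta)\lesssim1/C'$ by Lemma~\ref{lem:Phi}(c). Now Fact~\ref{fact:fano} applies, and by Markov's inequality the adversary exceeds its budget with probability at most $1/8$. On that event we let it flip nothing. The error is still at least $\theta/4$ with probability at least $3/8-1/8$, on average over $v$ and hence for some $v$.
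\end{proof}

The factor between $\tau$ and $\bt$ in Theorem~\ref{thm:upper} comes from the unbounded terms $\ip{a_i}u$. An exhaustive search with bounded test statistics removes it.

\begin{theorem}[Matching upper bound]\label{thm:exact}
Suppose $(k/m,\bt)$ is warm. There is an estimator, depending on $\nu$ and $\tau$, such that with probability at least $1-\rho$,
\[
\norm{\widehat x-\xs}\le C\eps_\nu(k/m,\tau)\qquad\text{for all $\xs$ and $y$ as in \eqref{eq:model}.}
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:exact}.
\end{proof}

If $s\le n^{0.99}$, $m\le n^{10}$ and $\rho\ge n^{-s}$, then $k\asymp k_-\asymp s\log n$. By \eqref{eq:range} and \eqref{eq:scaling}, the last two theorems then agree up to a universal constant. If also $m\le s^3$, the value of $\delta$ in Theorem~\ref{thm:upper}(a) has order $s\log n/m$. This proves the first two statements of the introduction. For other values of $s,m,n$, the bounds of Theorems~\ref{thm:lower} and \ref{thm:exact} differ by a factor $O(k/k_-)$.

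\subsection{The Limit of Adaptation}

\begin{theorem}[No adaptation beyond the cubic threshold]\label{thm:adapt}
Let $\tau=0$, $m\ge k_-$ and $\delta=k_-/m$. For every estimator $\widehat x(A,y)$ there are a law $\nu$ with $\gamma\ge1/10$ and an $s$-sparse unit vector $\xs$ such that
\[
\eps_\nu(\delta,0)\le C\Big(\frac{k_-^3}m\Big)^{1/10}\sqrt\delta,\qquad\text{while}\qquad\PP\big(\norm{\widehat x-\xs}\ge c\sqrt\delta\big)\ge\frac38 .
\]
\end{theorem}

\begin{proof}
We hide a staircase inside a linear link and use the second moment method for mixtures. Let $N=\lceil C'(m^2/k_-)^{1/5}\rceil$ for a large constant $C'$. Split $[-1,1]$ into $N$ equal intervals, and choose $U_l$ uniformly and independently in the $l$th one. Let $\nu_U$ have mass $1/(2N)$ at each $U_l$ and mass $1/4$ at each of $\pm\infty$.

For every $U$ we have $\gamma\ge\varphi(1)/2\ge1/10$. Also $\sum_jD_j^2\ge1/(4N)$ at every scale, so $\Phi(\theta)\gtrsim\theta/(N\delta)$. Thus $\eps_{\nu_U}(\delta,0)\lesssim N\delta$, which is the first inequality.

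Let $p_U$ be the link of $\nu_U$. Its average $\bar p=\E_Up_U$ equals $1/2+t/4$ on $[-1,1]$ and is constant on either side. For the target $x_v$ of Fact~\ref{fact:fano}, let $\mathsf P_v$ be the law of the data averaged over $U$, and let $\bar{\mathsf P}_v$ be their law under the link $\bar p$. With $U'$ an independent copy of $U$,
\[
1+\chi^2(\mathsf P_v\|\bar{\mathsf P}_v)=\E_{U,U'}\Big(1+\sum_{l=1}^NZ_l\Big)^m,\qquad
Z_l=\int_{\text{interval }l}\frac{(p_U-\bar p)(p_{U'}-\bar p)}{\bar p(1-\bar p)}\,\varphi .
\]
The base of this power is nonnegative, being the inner product of two likelihood ratios. On the $l$th interval, $p_U-\bar p$ depends only on $U_l$, has mean zero and is bounded by $1/(2N)$. So the $Z_l$ are independent, centered and $O(N^{-3})$. By Hoeffding's lemma,
\[
\KL(\mathsf P_v\|\bar{\mathsf P}_v)\le\log\E e^{m\sum_lZ_l}\lesssim m^2/N^5\le k_-/C'^5 .
\]

Let $\mathsf Q$ be the law of the data for the link $\bar p$ and the target $e_1$. The function $\log(d\bar{\mathsf P}_v/d\mathsf Q)$ is a sum over the measurements, and a single measurement has the same law under $\mathsf P_v$ and $\bar{\mathsf P}_v$. Hence
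\[
\KL(\mathsf P_v\|\mathsf Q)=\KL(\mathsf P_v\|\bar{\mathsf P}_v)+\KL(\bar{\mathsf P}_v\|\mathsf Q)\lesssim k_-/C'^5+m\theta^2,
\]
where we used that $\bar p$ is Lipschitz with values in $[1/4,3/4]$. For $\theta$ a small multiple of $\sqrt\delta$, Fact~\ref{fact:fano} applies. Its conclusion holds on average over $(v,U)$, and therefore for some pair.
\end{proof}

\section{Discussion}

For Gaussian measurements, the noise law affects the optimal error only through the function $\Phi$, and hard thresholding with learned weights comes within $O(\sqrt{\log(e/\tau)})$ of that error. We do not know whether a polynomial-time algorithm can remove this last factor for every $\nu$.

Our upper bounds need the warm-start condition \eqref{eq:warm}. There is evidence that efficient algorithms need some condition of this kind. For a threshold far from the origin with random flips, efficient statistical query algorithms require a number of samples that is quadratic in the inverse bias, although a linear dependence suffices information-theoretically \cite{DDKWZ23}.

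Finally, the noise in \eqref{eq:model} is independent of the row. Flip probabilities that depend arbitrarily on $a_i$, as in \cite{ABHZ16,ZSA20,ZL21}, are covered only through $\tau$. In that setting, and for non-Gaussian rows, the mean of $G(\omega)$ need not be parallel to the target, so a different argument is needed.

\appendix

\section{Ledger of Rates}\label{app:rates}

We evaluate \eqref{eq:Phi} for warm pairs, using $H(D,b)\asymp\min\{D^2/(\delta b),D/\tau\}$. Suppose $p$ is absolutely continuous on a union of cells, and let $\mathcal I=\int p'^2/(p(1-p))$ over that set. We have $D_j^2/p_{j+1}\le4(\sqrt{p_{j+1}}-\sqrt{p_j})^2$, and likewise for $1-p$. By Cauchy--Schwarz, these cells contribute to $\Phi(\theta)$ at most
\begin{equation}\label{eq:fisher}
C\min\{\theta^2\mathcal I/\delta,\ \theta\,\nu(\R)/\tau\}.
\end{equation}

\paragraph{Random flips.} One cell, next to the origin, has $D_j=\beta$, and both $p_{j+1}$ and $1-p_j$ are of constant order. So $\Phi(\theta)\asymp\theta\beta^2/(\delta+\tau\beta)$. The noiseless case is $\beta=1$.

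\paragraph{Gaussian or logistic noise, then flips.} For $\theta\ge\sigma$, a constant share of the mass $\beta$ lies in one cell at the origin, and the preceding estimate persists. For $\theta<\sigma$, there are $\asymp\sigma/\theta$ central cells with $D_j\asymp\beta\theta/\sigma$. This matches \eqref{eq:fisher}, where $\mathcal I\lesssim\beta^2/\sigma$. In both ranges,
\[
\Phi(\theta)\asymp\frac{\beta^2\theta^2}{(\sigma+\theta)\delta+\tau\beta\theta}.
\]

\paragraph{Partly noiseless measurements.} The cell of the atom has $D_j\asymp h+\theta$, and the others behave as for Gaussian noise. Thus $\Phi(\theta)\asymp\theta h^2/(\delta+\tau h)+\theta^2/(\delta+\tau\theta)$.

\paragraph{A cusp.} Here the constants depend on $\alpha$. For $|j|\le1/\theta$ we have $D_j\asymp\theta^\alpha(1+|j|)^{\alpha-1}$, and $p$ is bounded away from $0$ and $1$. By \eqref{eq:fisher}, the cells outside $[-1,1]$ contribute no more, in order, than those in $[1/2,1]$. Splitting the sum where $D_j$ crosses $\delta/\tau$ gives, for $\tau>0$,
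\[
\Phi(\theta)\asymp\min\Big\{\frac{\theta^{1+2\alpha}}\delta,\ \frac\theta\tau\Big(\frac{\theta\tau}\delta\Big)^{\alpha/(1-\alpha)},\ \frac\theta\tau\Big\}.
\]
For $\tau=0$ only the first term is present. In each example, solving $\Phi(\theta)\asymp1$ gives the entry of Table~\ref{tab}.

\section{Deferred Proof: The Matching Upper Bound}\label{app:exact}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Here $\Phi$, $\zeta$ and $\oo$ refer to the pair $(\delta,\tau)$ with $\delta=k/m$. Let $\theta_*=C_5\eps_\nu(\delta,\tau)$ for a large universal power of two $C_5$. For a scale $\theta\in[\theta_*,\theta_0]$ and $w,x'\in\cX$ with $x'\ne\pm w$, define
\[
T_\theta(w,x')=\frac1m\sum_i\sum_j\oo_{y_i,j}\,y_i\,\one\{|\ip{a_i}w-j\theta|\le3\theta\}\,\sign\ip{a_i}{P_wx'} .
\]
For $x\in\cX$, let $\E_xT_\theta(w,x')$ denote its mean when $y=y^0(x)$.

Apply Lemma~\ref{lem:conc} with $u=0$, $t=Ck$ and $\lambda=\delta/(\zeta\sqrt{\Phi(\theta)})$, and bound $V(\oo)$ by Lemma~\ref{lem:oracle}. Take a union bound over $x,w,x'$ and $\theta$. The summands are bounded by $7$, so by Lemma~\ref{lem:flips}, passing from $y^0(x)$ to $y$ changes $T_\theta$ by only $O(\zeta)$. With probability at least $1-\rho$, we therefore have \eqref{eq:init} and, for $x=\rd(\xs)$,
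\begin{equation}\label{eq:T}
|T_\theta(w,x')-\E_xT_\theta(w,x')|\le C_4\zeta\sqrt{\Phi(\theta)}\qquad\text{whenever }\norm{w-x}\le\theta .
\end{equation}
The constant $C_4$ does not depend on $C_5$. The estimator returns any $w\in\cX$ within $\theta_0/10$ of $w_1$ such that $|T_\theta(w,x')|\le C_4\zeta\sqrt{\Phi(\theta)}$ for all $x'$ and all scales $\theta\in[\theta_*,\theta_0]$.

The point $w=x$ qualifies. Indeed, $\sign\ip a{P_xx'}$ is symmetric and independent of $(\ip ax,\xi)$, so the means in \eqref{eq:T} vanish.

Now let $w$ be a candidate with $\norm{w-x}>\theta_*$. Since $\norm{w-x}\le\theta_0/5$, there is a scale $\theta\in[\theta_*,\theta_0]$ with $\theta/2<\norm{w-x}\le\theta$. Take $x'=x$. Write $\ip ax=z'+\beta g$, where $z'=z\ip xw$, $\beta=\norm{P_wx}\ge\theta/4$, and $g$ is standard Gaussian and independent of $z=\ip aw$. For either label $\iota$,
\[
\E\big[\one\{y^0=\iota\}\,y^0\sign g\mid z\big]=\tfrac12\,\E\big[p(z'+\beta|g|)-p(z'-\beta|g|)\mid z\big].
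\]
The integrand is nonnegative. If $|z-j\theta|\le3\theta$ with $|j|\le\theta^{-2}$, then $|z'-j\theta|\le4\theta$, and the integrand is at least $D_j$ whenever $|g|\ge20$. By Lemma~\ref{lem:oracle},
\[
\E_xT_\theta(w,x)\gtrsim\sum_{\iota,j}\pi_j\oo_{\iota,j}D_j\ge\zeta\Phi(\theta)/8 .
\]
Lemma~\ref{lem:Phi}(c) gives $\Phi(\theta)\gtrsim C_5$. For large $C_5$ this mean exceeds $2C_4\zeta\sqrt{\Phi(\theta)}$, and by \eqref{eq:T} the point $w$ is rejected. Hence the output is within $\theta_*+2m^{-4}\le2\theta_*$ of $\xs$.
\end{proof}

\end{document}
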